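\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Mb}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Removing insertions from Gromov--Witten classes}
\author{Claude}
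\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Pandharipande speculated that virtual classes of stable maps push forward to tautological cohomology classes. Arg\"uz, Bousseau, Pandharipande and Zvonkine conjectured the same with arbitrary insertions. We prove that the first statement, for rational targets and unmarked curves alone, implies the second for all targets with algebraic insertions, and with all insertions for every target that satisfies the Lefschetz standard conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The moduli space of stable maps to a smooth projective variety carries a virtual class, whose push-forward is a cohomology class on $\Mb_{g,n}$. Levine and Pandharipande \cite{LP} speculated that this class is always tautological, see also \cite{FP,Pa}. Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} strengthened the speculation by allowing arbitrary insertions at the markings. Their conjecture appears to say much more. For example, it forces all Gromov--Witten classes of odd degree to vanish, whereas the original statement concerns only algebraic classes pulled back from $\Mb_g$.

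The stronger conjecture is known for toric varieties and homogeneous spaces \cite{GP99}, for curves \cite{Ja} and for complete intersections in projective space \cite{ABPZ}. Maulik and Ranganathan \cite{MR} proved that it passes from the strata of a normal crossing degeneration to the general fibre. It does not follow from the axioms of a cohomological field theory \cite{PZ}.

In Theorem~\ref{main} we compare the two statements. For algebraic insertions they are equivalent, and both can be tested on rational varieties without markings. For other insertions the same holds if the target satisfies the Lefschetz standard conjecture. We do not decide whether the statements are true, and we have not been able to remove this last hypothesis.

The main tool is a blow-up formula without correction terms, valid in every genus $g\ge2$. That a point condition can be traded for a blow-up in genus zero goes back to Gathmann \cite{Ga} and Hu \cite{Hu}. In higher genus there are corrections already for threefolds \cite{HHKQ}; see \cite{LY} for recent formulae under positivity assumptions. We make the corrections vanish by giving the centre an abelian variety as a factor. The idea of trading insertions for nodes, used in \S\ref{sec-corr}, is from \cite{ABPZ}. There it is combined with large monodromy, and here with the Hodge--Riemann relations.

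\subsection{Conventions}
Varieties are smooth, connected and projective over $\CC$ unless we say otherwise. Cohomology has rational coefficients, and a class is \emph{algebraic} if it is a linear combination of classes of possibly singular subvarieties. Curve classes are taken modulo torsion throughout, so the Gromov--Witten class of $\beta$ is the sum over the integral lifts of $\beta$. We write $\pi$ for maps that forget markings and for universal curves, and $\PP(N)$ for the bundle of lines in $N$.

\section{Setup and the main result}
\subsection{The two conjectures}
For $2g-2+n>0$ and $\alpha\in H^*(X^n)$, let
$$\Omega^X_{g,n,\beta}(\alpha)\in H^*(\Mb_{g,n})$$
be the push-forward of $\ev^*\alpha\cap[\Mb_{g,n}(X,\beta)]^\vir$. Let $RH^*(\Mb_{g,n})$ be the tautological subring. The speculation of \cite{LP} is that $\Omega^X_{g,n,\beta}(1)$ is always tautological. The conjecture of \cite{ABPZ} is that $\Omega^X_{g,n,\beta}(\alpha)$ is tautological for all $\alpha$.

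For $G\ge2$, let $\cV_G\subset H^*(\Mb_G)$ be the span of the classes $\Omega^W_{G,0,\beta}(1)$, where $W$ runs over all \emph{rational} varieties. We write $B(X)$ for the statement that the dual Lefschetz operator of $X$ is induced by an algebraic class. It holds for example for curves, surfaces, abelian varieties and flag varieties, and it is preserved by products and hyperplane sections \cite{Kl}.

The following theorem is proved at the end of \S\ref{sec-proof}.

\begin{theorem}\label{main}
Assume that $\cV_G\subset RH^*(\Mb_G)$ for infinitely many $G$. Then, for every variety $X$ and all $g,n,\beta$,
\begin{enumerate}
\item $\Omega^X_{g,n,\beta}(\alpha)$ is tautological for every algebraic $\alpha\in H^*(X^n)$,
\item if $B(X)$ holds, $\Omega^X_{g,n,\beta}(\alpha)$ is tautological for every $\alpha\in H^*(X^n)$.
\end{enumerate}
\end{theorem}

In particular, a single non-zero Gromov--Witten class of odd degree on a variety satisfying $B(X)$ would give rational counterexamples to the original speculation in every large genus.

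\begin{corollary}
The speculation of \cite{LP} is equivalent to its special case of rational targets and $n=0$. If the Lefschetz standard conjecture holds, it is also equivalent to the conjecture of \cite{ABPZ}.
\end{corollary}

\subsection{Results that we use}\label{sec-used}
We use the splitting, unit and divisor axioms \cite{KM,Be97}, and the following results.

\smallskip
\emph{Products} \cite{Be99}. If $X$ and $X'$ are simply connected then, up to the Koszul sign,
$$\Omega^{X\times X'}_{g,n,(\beta,\beta')}(\gamma_1\boxtimes\gamma'_1,\dots,\gamma_n\boxtimes\gamma_n')=\Omega^X_{g,n,\beta}(\gamma_1,\dots,\gamma_n)\cdot\Omega^{X'}_{g,n,\beta'}(\gamma'_1,\dots,\gamma'_n).$$

\emph{Boundary restrictions} \cite[Proposition 12]{GP03}. Let $\xi_\Gamma\colon\prod_v\Mb_{g_v,n_v}\to\Mb_{g,n}$ be the gluing map of a stable graph. Then $\xi_\Gamma^*$ maps tautological classes into $\bigotimes_vRH^*(\Mb_{g_v,n_v})$.

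\smallskip
\emph{Degeneration.} We use the cycle version of the degeneration formula for stable log maps \cite[Theorem 1.5]{KLR}; the original algebraic formula is due to J.~Li \cite{Li}. Consider a projective semi-stable degeneration whose central fibre is $X_1\cup_DX_2$, with $D$ smooth and connected. After push-forward to the moduli space of curves, the virtual class of the general fibre, capped with classes from the total space, is computed by
\begin{equation}\label{degen}
\sum_\Gamma\frac{\prod_ew_e}{|E(\Gamma)|!}\ \Delta^!\prod_V[\mathscr M_V]^\vir .
\end{equation}
Here $\Gamma$ runs over connected decorated bipartite graphs with ordered edges $e$ of weights $w_e>0$. The stack $\mathscr M_V$ parametrizes stable log maps to $(X_1,D)$ or $(X_2,D)$ with contact orders $w_e$, and $\Delta$ is the product over all edges of the diagonal of $D$. On both sides one sums over curve classes with a given image in the total space.

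\smallskip
\emph{The part of degree zero.} Sum the classes $\Omega^X_{g,n,\beta}$ over all $\beta$ in a face of the cone of curves, and let $*$ be the corresponding quantum product. By the splitting axiom, the component in $H^0(\Mb_{g,n})$ is
\begin{equation}\label{tqft}
\omega_{g,n}(\gamma_1,\dots,\gamma_n)=\int_X\gamma_1*\dots*\gamma_n*\mathfrak e^{*g},
\end{equation}
where $\int_X\mathfrak e*\gamma$ is the supertrace of $\gamma*$. If an idempotent $\eps$ spans an ideal, then $\theta=\int_X\eps$ is non-zero and $\omega_{g,n}(\eps,1,\dots,1)=\omega_{g,n}(\eps,\dots,\eps)=\theta^{1-g}$. For $\PP^N$, with hyperplane class $H$ and Novikov variable $1$, the idempotents are indexed by the roots of $\zeta^{N+1}=1$:
\begin{equation}\label{PN}
\eps_\zeta=\frac1{N+1}\sum_{k=0}^N\zeta^{-k}H^k,\qquad H*\eps_\zeta=\zeta\eps_\zeta,\qquad\theta_\zeta=\frac\zeta{N+1}.
\end{equation}

\section{Blowing up}
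Let $H$ be a nef divisor on a variety $W$ and $\beta$ a curve class with $H\cdot\beta>0$. Let $Z\subset W$ be a smooth connected subvariety of codimension $c\ge2$ such that
\begin{enumerate}
\item[(Z1)] $H\cdot C>H\cdot\beta$ for every curve $C\subset Z$,
\item[(Z2)] $T_Z$ has a trivial direct summand of rank two.
\end{enumerate}
Let $\sigma\colon\widetilde W\to W$ be the blow-up along $Z$, let $D$ be the exceptional divisor, and let $e$ be the class of a line in a fibre of $D\to Z$.

\begin{proposition}\label{blowup}
If $g\ge2$ and $\gamma_1,\dots,\gamma_n$ are classes of subvarieties disjoint from $Z$, then
$$\Omega^{\widetilde W}_{g,n,\sigma^!\beta-e}(\sigma^*\gamma_1,\dots,\sigma^*\gamma_n)=\pi_*\Omega^W_{g,n+1,\beta}(\gamma_1,\dots,\gamma_n,[Z]).$$
\end{proposition}

\begin{proof}
Let $P=\PP(N_{Z/W}\oplus\cO)$ with zero section $Z_0$, and let $\widetilde P=\Bl_{Z_0}P$ with exceptional divisor $D_0$. The degenerations to the normal cones of $Z\subset W$ and $D\subset\widetilde W$ have central fibres
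$$\widetilde W\cup_DP\qquad\text{and}\qquad\widetilde W\cup_D\widetilde P.$$
In the first, $Z$ specializes to $Z_0$. In the second, $D$ specializes to $D_0$. Each total space retracts onto its general fibre, so no curve classes of the general fibre get identified. We compute both sides of the assertion by \eqref{degen}.

Call a vertex \emph{small} if it belongs to $P$ or $\widetilde P$. The curves of a small vertex have $H$-degree at most $H\cdot\beta$, so by (Z1) they lie over a point of $Z$. Since $H\cdot\beta>0$, not all vertices are small. Hence every small vertex $V$ has $t\ge1$ edges, of total weight $k\ge t$. We may assume that $V$ carries none of the first $n$ markings, because $\gamma_i|_Z=0$.

Suppose that $g_V>0$. Projection to $Z$ maps $\mathscr M_V$ to the stack of constant maps from log prestable curves to $Z$. The virtual class of this stack is the Euler class of $\mathbb E^\vee\boxtimes T_Z$, where $\mathbb E$ is the Hodge bundle. The log tangent bundle of the target is an extension of $T_Z$ by the relative log tangent bundle, so $[\mathscr M_V]^\vir$ is a virtual pull-back of this Euler class \cite{Ma}. By (Z2), the Euler class is divisible by $\lambda_{g_V}^2$, which is zero by Mumford's relation. We may therefore assume that all small vertices have genus zero.

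We attach an integer $\mu_V$ to each small vertex. In the first degeneration, $\mu_V=1$ if $V$ carries the last marking and $\mu_V=0$ otherwise. In the second, $\mu_V=D_0\cdot\beta_V$. In both cases $\sum_V\mu_V=1$. The virtual class of $V$, capped with $\ev^*[Z_0]$ if $V$ carries that insertion, has dimension
$$\dim Z+c-3+t+ck-(c-1)\mu_V.$$
It enters the computation only through its push-forward to $\Mb_{0,t}\times D^t$, where we read $\Mb_{0,t}$ as a point for $t\le2$. This push-forward is supported on $\Mb_{0,t}\times(D\times_Z\dots\times_ZD)$, which has dimension $\max(t-3,0)+\dim Z+t(c-1)$. The first dimension minus the second is
$$c(k-t)+(c-1)(1-\mu_V)+\big(2t-2-\max(t-3,0)\big).$$
If $\mu_V\le1$, this number is positive, and the graph contributes zero, unless $k=t=\mu_V=1$.

A graph with two or more small vertices has one with $\mu_V\le0$. So exactly one graph remains in each degeneration. It has one edge, of weight one. Its small vertex parametrizes the lines through the origin in the fibres of $P$, respectively their strict transforms, and its class pushes forward to $[D]$. Its other vertex is the same in both degenerations: it parametrizes maps to $(\widetilde W,D)$ of genus $g$ and class $\sigma^!\beta-e$ with one contact point.
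\end{proof}

\begin{corollary}\label{forgotten}
Let $W$ be rational, $G\ge2$, $m\ge3$, and let $\gamma_1,\dots,\gamma_m\in H^*(W)$ be algebraic. If $\pi$ forgets all markings, then $\pi_*\Omega^W_{G,m,\beta}(\gamma_1,\dots,\gamma_m)\in\cV_G$.
\end{corollary}

\begin{proof}
We may assume that $\gamma_i$ is the class of a subvariety, with resolution $V_i$. Choose $b\ge2\dim W+3$ and set
$$M=mb+G-2,\qquad d=G+m-2.$$
Let $\Lambda_j$ be the class of a $j$-dimensional linear subspace of $\PP^M$. The class $\Omega^{\PP^M}_{G,m,d}(\Lambda_{b-1},\dots,\Lambda_{b-1})$ has degree zero, and by \eqref{tqft} and \eqref{PN} it equals $(M+1)^G$. By the product formula, it suffices to treat the target $W\times\PP^M$, the class $(\beta,d)$ and the insertions $\gamma_i\boxtimes\Lambda_{b-1}$.

Let $A$ be an abelian variety of dimension $b-1$. Let $\iota\colon V_i\times A\to W$ be the natural map and $L$ an exterior product of very ample line bundles on $V_i$ and $A$. We have $M>2\dim(V_i\times A)$. So, for $s>d$, general sections of $L^{\otimes s}$ embed $V_i\times A$ in $\PP^M$. Together with $\iota$ they give a smooth subvariety $Z_{i,s}\subset W\times\PP^M$ of class
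$$[Z_{i,s}]=\sum_js^j\,\iota_*\big(c_1(L)^j\big)\boxtimes\Lambda_j.$$
The coefficient of $s^{b-1}$ is a positive multiple of $\gamma_i\boxtimes\Lambda_{b-1}$. By interpolation, this class is a linear combination of the $[Z_{i,s}]$ with $s>d$.

It remains to treat insertions $[Z_{1,s_1}],\dots,[Z_{m,s_m}]$. After general translations by $\mathrm{PGL}_{M+1}$, these subvarieties are disjoint. They satisfy (Z2), and they satisfy (Z1) for the hyperplane class of $\PP^M$. We blow them up one at a time and apply Proposition~\ref{blowup}. The resulting variety is rational.
\end{proof}

\section{Graphs}
\subsection{Boundary divisors}
For $I\subset\{1,\dots,m\}$, let $\delta_{h,I}\in H^2(\Mb_{G,m})$ be the class of the divisor of curves with a separating node that has genus $h$ and the markings $I$ on one side. We call it \emph{ordinary} if $I$ and its complement both have at least two elements.

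\begin{lemma}\label{divisors}
In the situation of Corollary~\ref{forgotten}, let $\tau$ be a product of ordinary boundary divisors. Then $\pi_*\big(\tau\cdot\Omega^W_{G,m,\beta}(\gamma_1,\dots,\gamma_m)\big)\in\cV_G$.
\end{lemma}

\begin{proof}
By the product formula and Corollary~\ref{forgotten}, it suffices to write an ordinary $\delta_{h,I}$ as a linear combination of Gromov--Witten classes of $\PP^N$ for $N=G+1$. We may use complex coefficients for this.

By the Givental--Teleman theorem \cite{Te}, the theory $\sum_d\Omega^{\PP^N}_{G,m,d}$ is obtained from $\omega$ by the action of a matrix $R=1+R_1z+\cdots$. Up to sign, $[R_1,c_1(\PP^N)*]$ is the grading operator $H^k\mapsto(k-N/2)H^k$. The component of the theory in $H^2$ is a sum, with signs, of three kinds of terms:
\begin{itemize}
\item $\psi_i$ times $\omega$, with $R_1$ applied to the $i$th argument,
\item $\kappa_1$ times $\omega$, with the additional argument $R_1(1)$,
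\item a boundary divisor, with $\omega$ at the vertices and the bivector of $R_1$ at the node.
\end{itemize}

Let $\zeta\ne1$. Insert $\eps_\zeta$ at the markings in $I$ and $\eps_1$ at the others. The form $\omega$ vanishes when two different idempotents are among its arguments. Since both idempotents occur at least twice, only the divisors $\delta_{h,I}$ survive, and we obtain
$$\rho_\zeta\sum_{h=0}^G\theta_\zeta^{1-h}\theta_1^{1-G+h}\,\delta_{h,I}.$$
Here $\pm\rho_\zeta$ is the coefficient of $\eps_\zeta\otimes\eps_1$ in the bivector of $R_1$. It is non-zero, because the corresponding entry of the grading operator is
$$\frac1{N+1}\sum_{k=0}^N\Big(k-\frac N2\Big)\zeta^k=\frac1{\zeta-1}.$$
We thus obtain $\sum_{h=0}^G\zeta^{-h}\delta_{h,I}$ for $G+1$ distinct values of $\zeta$, and we can solve for each $\delta_{h,I}$.
\end{proof}

\subsection{Separating curve classes}
Let $\Gamma$ be a stable graph with classes $\gamma=(\gamma_i)$ of $W$ on its legs and effective or zero curve classes $\underline\beta=(\beta_v)$ on its vertices. Place $\Omega^W_{g_v,n_v,\beta_v}$ at each vertex and the diagonal of $W$ at each edge. This defines
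$$\Omega_{\Gamma,\underline\beta}(\gamma)\in\bigotimes_vH^*(\Mb_{g_v,n_v}).$$
An \emph{extension} $\Gamma'$ of $\Gamma$ is obtained by adding legs that carry divisor classes $A_1,\dots,A_k$.

\begin{lemma}\label{separate}
Let $\beta=\sum_v\beta_v$. The class $\Omega_{\Gamma,\underline\beta}(\gamma)$ is a linear combination of classes
$$\pi_*\xi_{\Gamma'}^*\Omega^W_\beta(\gamma,A_1,\dots,A_k),$$
where $\Gamma'$ is an extension of $\Gamma$ and $\pi$ forgets the new legs. One may require that $\Gamma'$ has at least two new legs at every vertex with $\beta_v\ne0$.
\end{lemma}

\begin{proof}
Let $v_j$ be the vertex that carries $A_j$. By the splitting and divisor axioms, the displayed class equals
$$\sum_{\underline\beta'}\Big(\prod_jA_j\cdot\beta'_{v_j}\Big)\Omega_{\Gamma,\underline\beta'}(\gamma),$$
a sum over the finitely many decompositions of $\beta$. Choose a polynomial in the intersection numbers that is non-zero at $\underline\beta$ and vanishes at all other decompositions. For the last claim, multiply it by $(A\cdot\beta_v')^2$, with $A$ ample, for each $v$ with $\beta_v\ne0$.
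\end{proof}

\subsection{Tails and chains}
\begin{definition}
A variety $Y$ of dimension $m\ge2$ is \emph{admissible} if it has a birational morphism to $\PP^m$ and is the blow-up of a variety at a point.
\end{definition}

The next lemma rests on the familiar fact that a point blow-up adds simple factors to the quantum cohomology, see \cite{Ba}.

\begin{lemma}\label{tail}
Let $Y$ be admissible, $n\ge1$ and $2g-2+n>0$. There are an algebraic class $x$ and a curve class $\beta$ such that $\Omega^Y_{g,n,\beta}(x,1,\dots,1)$ is a non-zero multiple of $1$. If $g\ge2$, then $\beta\neq0$.
\end{lemma}

\begin{proof}
Let $F\cong\PP^{m-1}$ be the exceptional divisor and $y=-[F]$. We use the ray of curves in $F$, with Novikov variable $1$. For dimension reasons, only constant maps and lines contribute to three-point invariants. Hence
$$y*z=yz-\Big(\int_Fz\Big)y.$$
The image of $y*$ lies in the span of $y,\dots,y^m$, where its characteristic polynomial is $t(t^{m-1}+1)$. So $y*$ has a simple non-zero eigenvalue on $H^*(Y,\CC)$. The eigenspace is an ideal, spanned by an idempotent that is a linear combination of powers of $y$. By \eqref{tqft}, for some power $x$ of $y$ and some $\beta$ the class has a non-zero component in degree zero. The class is homogeneous, so it has no other component. For $g\ge2$ and $\beta=0$ its degree would be positive.
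\end{proof}

Let $W=Y^\nu$ with $Y$ admissible. A vertex of genus zero with two edges and one leg, decorated with an algebraic class $\gamma$ and a curve class $\beta$, defines the operator $Q$ on $H^*(W)$ with $\int_WQ(a)\,b=\Omega^W_{0,3,\beta}(a,\gamma,b)$. A chain of such vertices in a graph acts by the composition of their operators. We call these compositions \emph{chain operators}.

\begin{lemma}\label{chains}
The following are chain operators:
\begin{enumerate}
\item $a\mapsto\gamma\int_Wxa$, for algebraic classes $\gamma,x$,
\item $a\mapsto x\cdot\pr_1^*\pr_{i*}a$, for an algebraic class $x$ and $1\le i\le\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex with $\beta=0$ gives multiplication by $\gamma$. Let $\ell$ be the class of the preimage of a general line under $Y\to\PP^m$. The virtual dimension of $\Mb_{0,2}(Y,\ell)$ is $2m$. The line through two general points misses the locus in $\PP^m$ over which $Y\to\PP^m$ is not an isomorphism. So it is the only stable map of class $\ell$ through these points, and it is unobstructed. Therefore the virtual class pushes forward to $[Y\times Y]$.

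Now take the class $\ell$ in the $j$th factor of $W$, and insert the hyperplane class of that factor. The resulting operator $P_j$ integrates over the $j$th factor and pulls back to $W$. The operator in (1) is $\gamma\circ P_1\cdots P_\nu\circ x$. We have $\prod_{j\ne i}P_j=\pr_i^*\pr_{i*}$. If $i\ne1$, we then multiply by the diagonal of the factors $1$ and $i$ and apply $P_i$. This gives $\pr_1^*\pr_{i*}$, and (2) follows.
\end{proof}

\section{Restoring the markings}
Corollary~\ref{forgotten} loses information, because it forgets the markings. We recover them by attaching tails of distinct genera.

\begin{proposition}\label{labelled}
Assume the hypothesis of Theorem~\ref{main}. Let $W$ be a power of an admissible variety, $n\ge2$, and let $\gamma_1,\dots,\gamma_n\in H^*(W)$ be algebraic. Then $a=\Omega^W_{g,n,\beta}(\gamma_1,\dots,\gamma_n)$ is tautological.
\end{proposition}

\begin{proof}
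Choose $g+1<h_1<\dots<h_n$ such that $\cV_G\subset RH^*(\Mb_G)$ for $G=g+\sum_ih_i$. Consider the gluing map
$$\xi\colon\Mb_{g,n}\times\prod_i\Mb_{h_i,1}\to\Mb_G.$$
We first show that $\xi_*(a\otimes1)\in\cV_G$.

By Lemma~\ref{tail} and the product formula, there are algebraic classes $x_i$ and curve classes $\beta_i\ne0$ such that $\Omega^W_{h_i,1,\beta_i}(x_i)$ is a non-zero constant. Let $\Gamma$ be the tree with a central vertex of genus $g$ and class $\beta$, and with $n$ arms. The $i$th arm is a chain for the operator $z\mapsto\gamma_i\int_Wx_iz$, followed by a vertex of genus $h_i$ and class $\beta_i$. Then $\Omega_{\Gamma,\underline\beta}$ is a non-zero multiple of $a\otimes1$.

Apply Lemma~\ref{separate} and push forward by $\xi$. By the projection formula, $\xi_*(a\otimes1)$ is a linear combination of classes
$$\pi_*\big(\xi_{\Gamma'*}(1)\cdot\Omega^W_{G,m,\beta'}(\dots)\big)$$
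with algebraic insertions, where $\pi$ now forgets all markings. Each end vertex of $\Gamma'$ has at least two legs. As $n\ge2$, every edge of $\Gamma'$ defines an ordinary boundary divisor, and these divisors are distinct.

A stable curve has at most one node of a given ordinary type $(h,I)$, and the relative position of two such nodes is determined by their types. So the divisors meet transversally in the stratum of $\Gamma'$, and $\xi_{\Gamma'*}(1)$ is their product. Lemma~\ref{divisors} gives $\xi_*(a\otimes1)\in\cV_G$.

Next fix smooth curves $C_i$ of genus $h_i$. Let $T=\Mb_{g,n}\times\prod_iC_i$ and let $\eta\colon T\to\Mb_G$ be the composition of the natural map to the source of $\xi$ with $\xi$. Suppose that a curve in the image of $\eta$ is cut into a part of genus $g$ and one-pointed stable curves $T_i$ of genus $h_i$. Only $T_n$ can contain $C_n$, and then $T_n=C_n$ by stability. By descending induction, $T_i=C_i$ for all $i$.

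The map $\xi$ is representable and unramified, so this uniqueness shows that the fibre product of $\xi$ and $\eta$ is $T$. The excess intersection formula gives
$$\eta^*\xi_*(a\otimes1)=a\cdot\prod_i(-\psi_i-K_{C_i}).$$
Integrating over $\prod_iC_i$ gives $a\cdot\prod_i(2-2h_i)$. On the other hand, $\xi_*(a\otimes1)$ is tautological, so its pull-back by $\xi$ has tautological K\"unneth components. Hence this integral is tautological.
\end{proof}

\section{Inserting correspondences}\label{sec-corr}
An algebraic class on $Y^n$ need not be a sum of products of algebraic classes on $Y$. We reach such classes by restricting to graphs with loops.

\begin{proposition}\label{corr}
Assume the hypothesis of Theorem~\ref{main}. Let $Y$ be admissible, $n,s\ge1$, and let $\alpha\in H^*(Y^{sn})$ be algebraic. Then
$$\big(\Omega^Y_{g,n,\beta}\big)^{\otimes s}(\alpha)\in RH^*(\Mb_{g,n})^{\otimes s}.$$
\end{proposition}

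\begin{proof}
Let $W=Y^{sn}$, so that $\alpha$ is an algebraic class on $W$. By Lemma~\ref{tail}, choose $x$ and $\beta_0$ such that $\Omega^Y_{g,n,\beta_0}(x,1,\dots,1)$ is a non-zero constant.

We form a graph $\Gamma$ as follows. There are $s$ main vertices, each of genus $g$, valence $n$ and class $(\beta,\beta_0,\dots,\beta_0)$. We number their half-edges by $1,\dots,sn$. There is a central vertex of genus zero and class zero, with three legs carrying $\alpha,1,1$. It is joined to the $i$th half-edge by a chain for the operator $z\mapsto x_i\cdot\pr_1^*\pr_{i*}z$. Here $x_i=1\boxtimes x\boxtimes\dots\boxtimes x$ for the first half-edge of each main vertex, and $x_i=1$ otherwise.

The central vertex contributes the unit class of its moduli space, times the push-forward of $\alpha$ along the small diagonal $W\to W^{sn}$. The composition of this diagonal with $\pr_1\times\dots\times\pr_{sn}$ is the identity of $Y^{sn}$. So the main vertices receive the insertion $\alpha$ in the first factor of $W$. In each of the other factors they receive $(x,1,\dots,1)$. By the product formula, $\Omega_{\Gamma,\underline\beta}$ is a non-zero multiple of $(\Omega^Y_{g,n,\beta})^{\otimes s}(\alpha)\otimes1$.

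By Lemma~\ref{separate}, this is a linear combination of forgetful push-forwards of boundary restrictions of Gromov--Witten classes of $W$ with algebraic insertions. Those classes are tautological by Proposition~\ref{labelled}, and the assertion follows.
\end{proof}

\section{Passing to a rational target}
\subsection{Projective bundles}
Let $N$ be a vector bundle of rank $r$ on $X$ whose dual is ample. Set $D=\PP(N)$ and $h=c_1(\cO_D(1))$, an ample class. Let $\Mb_{g,n}(D,(\beta,k))$ parametrize stable maps of $h$-degree $k>0$ whose class projects to $\beta$. It has a stabilization map $\rho$ to $\Mb_{g,n}(X,\beta)$. For $n\ge1$ and $I\subset\{1,\dots,n\}$, put
$$\Theta=c_{\mathrm{top}}\big(R^1\pi_*f^*\cO_D(-1)\big)\prod_{i\in I}\ev_i^*(-h).$$
We call $(g,n,I,r,k,c_1(N)\cdot\beta)$ the \emph{numerical data}. The following lemma is a virtual push-forward statement in the sense of Manolache \cite{Ma2}.

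\begin{lemma}\label{universal}
The difference between the dimensions of $\Theta\cap[\Mb_{g,n}(D,(\beta,k))]^\vir$ and $[\Mb_{g,n}(X,\beta)]^\vir$ depends only on the numerical data. If it is zero, then
$$\rho_*\big(\Theta\cap[\Mb_{g,n}(D,(\beta,k))]^\vir\big)=c\,[\Mb_{g,n}(X,\beta)]^\vir$$
for a constant $c$ that depends only on the numerical data.
\end{lemma}

\begin{proof}
Let $\fB$ be the stack of $n$-pointed prestable curves $C$ of genus $g$ with a vector bundle $\cN$ of rank $r$ and degree $c_1(N)\cdot\beta$. It is smooth and irreducible. Let $\fX\to\fB$ parametrize stable maps $C'\to\PP(\cN)$ of $\cO(1)$-degree $k$ whose projection to $C$ stabilizes to the identity of the pointed curve $C$. This is a closed condition on relative stable maps, so $\fX\to\fB$ is proper and of Deligne--Mumford type. Pulling back $N$ defines $\phi\colon\Mb_{g,n}(X,\beta)\to\fB$, and
$$\Mb_{g,n}(D,(\beta,k))=\Mb_{g,n}(X,\beta)\times_\fB\fX.$$

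The contractions $C'\to C$ have the same deformations as $C'$, so the pairs $(C'\to C,\cN)$ form a smooth stack. Over it, $\fX$ is open in the stack of sections of the pull-back of $\PP(\cN)$ to $C'$. This gives a virtual class $[\fX]^\vir$. Likewise, $\Mb_{g,n}(X,\beta)$ is open in the stack over $\fB$ of sections of the smooth $C$-scheme $\operatorname{Isom}_{C\times X}(\cN,N)$. This gives a perfect obstruction theory for $\phi$. It is unchanged when $C$ is replaced by $C'$, because pull-back along a contraction preserves the cohomology of vector bundles. Functoriality of virtual pull-backs \cite{Ma} now gives
$$[\Mb_{g,n}(X,\beta)]^\vir=\phi^![\fB],\qquad[\Mb_{g,n}(D,(\beta,k))]^\vir=\phi^![\fX]^\vir.$$

Let $\fB^\circ\subset\fB$ be the locus over which $H^0(C',f^*\cO(-1))=0$ at all points of $\fX$. It is open by properness, and it contains the image of $\phi$ because $h$ is ample. Over $\fB^\circ$, the formula for $\Theta$ defines a class on $\fX$. The difference of dimensions is that of $\Theta\cap[\fX]^\vir$ and $\fB$. If it is zero, the push-forward of $\Theta\cap[\fX]^\vir$ is $c\,[\fB^\circ]$ by irreducibility. Finally, $\phi^!$ commutes with proper push-forward, see \cite{Ma} and \cite[Appendix B]{BS}.
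\end{proof}

\begin{lemma}\label{nonzero}
Let $r\ge3$, $u>g$ and $c_1(N)\cdot\beta=-ru$. There are $n$, $I$ and $k>0$, with $|I|$ arbitrarily large, for which the dimensions in Lemma~\ref{universal} agree and $c\ne0$.
\end{lemma}

\begin{proof}
We may test this for $X=\PP^1$, $N=\cO(-1)^{\oplus r}$ and maps of degree $u$. Then $D=\PP^1\times\PP^{r-1}$, with hyperplane classes $x$ and $y$. It is a divisor with normal bundle $\cO(-1,-1)$ in the toric Fano variety $Y_0=\PP_D(\cO\oplus\cO(-1,-1))$. Curves in $D$ span a face of the cone of curves of $Y_0$. The non-constant stable maps in this face factor through $D$, and their virtual class is that of $D$ capped with the Euler class in $\Theta$.

Restrict to this face. Give the line in $\PP^1$ the Novikov variable $q$ and the line in $\PP^{r-1}$ the variable $1$. By Batyrev's presentation \cite{Gi}, the quantum cohomology of $Y_0$ is
$$\CC[[q]][x,y,D]\big/\big(x^2-qD,\ y^r-D,\ D(D+x+y)\big).$$
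It has one local factor in which $D$ is nilpotent modulo $q$. It has $r-1$ further local factors, centred at $x=0$, $y=\zeta$, $D=-\zeta$ for $\zeta^{r-1}=-1$. In each of these, the equation $y^r+y+x=0$ determines $y$ as a power series in $x$. So the factor is $\CC[[x]]$, and $q$ is $x^2$ times a unit. The element $\mathfrak e$ generates the different of this factor over $\CC[[q]]$, so it is $x$ times a unit.

Insert $x$ at $2u-g+1$ markings and $D$ at $m$ further markings, which form the set $I$. The factor at $\zeta$ contributes to \eqref{tqft} the trace of $x^{2u-g+1}D^m\mathfrak e^{g-1}$. This is
$$c_\zeta(-\zeta)^mq^u+O(q^{u+1}),$$
with $c_\zeta\ne0$ independent of $m$. The remaining factor contributes $O(q^{u+1})$ when $m$ is large. Since the $\zeta$ are distinct, the coefficient of $q^u$ is non-zero for infinitely many $m$.

For such $m$ and some $k>0$, the Gromov--Witten class of $Y_0$ in class $(u,k)$ is therefore a non-zero class of degree zero. The class $\Omega^{\PP^1}_{g,n,u}(x,\dots,x,1,\dots,1)$ also has degree zero, so the dimensions in Lemma~\ref{universal} agree. The first class is $c$ times the second, so $c\ne0$.
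\end{proof}

\subsection{The ambient variety}
\begin{proposition}\label{embed}
Let $X$ be a variety, $\beta\ne0$ an effective class and $2g-2+n>0$. There are an admissible variety $Y$, a divisor $j\colon D\hookrightarrow Y$ with a morphism $p\colon D\to X$, a curve class $\beta'$, algebraic classes $\gamma_1,\dots,\gamma_t\in H^*(Y)$ with $t\geq1$, and a constant $c'\ne0$ such that, for all $\alpha\in H^*(X^n)$,
$$\pi_*\Omega^Y_{g,n+t,\beta'}\big((j_*p^*)^{\otimes n}\alpha,\gamma_1,\dots,\gamma_t\big)=c'\,\Omega^X_{g,n,\beta}(\alpha).$$
\end{proposition}

\begin{proof}
Let $d=\dim X$. Choose a very ample $H$ such that
$$r=\big((d+1)H+K_X\big)\cdot\beta\ge d+2,$$
and embed $X$ in $\PP^{d+r}$ by general sections of $H$. The normal bundle $N_0$ has degree $r(1+H\cdot\beta)$ on $\beta$. Choose prime divisors $B_i\subset X$ that span $N^1(X)_\QQ$. For $b$ large, choose a form $F$ of degree $b$ that cuts out on $X$ a divisor $B$ containing all $B_i$.

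Let $U_0$ be the blow-up of $\PP^{d+r}$ along $B$, which may be singular. If $z_1,\dots,z_r$ are local equations of $X$, then $U_0$ has a chart $z_a=Fz_a'$, in which the strict transform of $X$ is $z'=0$. This chart shows three things.
\begin{itemize}
\item The strict transform is isomorphic to $X$ and lies in the smooth locus of $U_0$.
\item Its normal bundle is $N=N_0(-bH)$.
\item The part of the exceptional divisor over $B_i$ cuts out $B_i$ on it.
\end{itemize}
For large $b$, the bundle $N^\vee$ is ample and $c_1(N)\cdot\beta=-ru$ with $u=(b-1)H\cdot\beta-1>g$. Moreover, $F$ and the forms of degree $b$ that vanish on $X$ generate the ideal sheaf of $B$. They define a morphism from $U_0$ to a projective space that has $X$ as a fibre.

Resolve the singularities of $U_0$, blow up a point away from $X$, and then blow up $X$. The result $Y$ is admissible. The last exceptional divisor is $D=\PP(N)$, with normal bundle $\cO_D(-1)$. As a set, $D$ is a fibre of a morphism $\chi$ from $Y$ to a projective space. The restriction $N^1(Y)_\QQ\to N^1(D)_\QQ$ is surjective.

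Take numerical data from Lemma~\ref{nonzero}, with $n+t>n$ markings and $I\supset\{1,\dots,n\}$. Let $\beta'=j_*(\beta,k)$. A stable map of class $\beta'$ is contracted by $\chi$ and has negative degree on $D$, so its image lies in $D$. By the surjectivity above, its class in $D$ is $(\beta,k)$. Since $H^0(C,f^*\cO_D(-1))=0$, all its deformations stay in $D$. The two moduli stacks therefore agree, and their virtual classes differ by the Euler class in $\Theta$.

At the last $t$ markings, insert $D\cdot H$ if the marking lies in $I$, and $H$ otherwise. We have $j^*j_*p^*\gamma=-h\cdot p^*\gamma$. By Lemma~\ref{universal}, the Gromov--Witten class of $Y$ equals $c\,\Omega^X_{g,n+t,\beta}(\alpha,H,\dots,H)$. The divisor axiom gives the assertion with $c'=c\,(H\cdot\beta)^t$.
\end{proof}

For $\beta=0$, Gromov--Witten classes are polynomials in the Chern classes of the Hodge bundle and hence tautological. So the proposition has the following consequence, which needs no standard conjecture.

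\begin{corollary}
The conjecture of \cite{ABPZ} holds for all varieties if it holds for rational ones.
\end{corollary}

\section{Polarizations}\label{sec-proof}
\begin{lemma}\label{polar}
Let $V$ be a rational Hodge structure with a polarization, and let $T\in V\otimes V$ be the inverse tensor. If $f\colon V\to V'$ is a morphism of Hodge structures, up to a Tate twist, with $(f\otimes f)(T)=0$, then $f=0$.
\end{lemma}

\begin{proof}
The polarization is non-degenerate on the Hodge substructure $\ker f$. Write $V=\ker f\oplus V_1$ orthogonally, and $T=T_0+T_1$ accordingly. Then $(f\otimes f)(T_1)=0$, and $f\otimes f$ is injective on $V_1\otimes V_1$. So the non-degenerate tensor $T_1$ vanishes, which forces $V_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\beta$ is non-zero and effective. The correspondence $j_*p^*$, applied in each factor, preserves algebraic classes. Propositions~\ref{corr} and~\ref{embed} therefore give
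\begin{equation}\label{final}
\big(\Omega^X_{g,n,\beta}\big)^{\otimes s}(\alpha)\in RH^*(\Mb_{g,n})^{\otimes s}\qquad\text{for all algebraic }\alpha\in H^*(X^{sn}).
\end{equation}
The case $s=1$ is part (1).

Now assume $B(X)$. By \cite{Kl}, the K\"unneth projectors and the star operator $\star$ of the Lefschetz decomposition are algebraic. By the Hodge--Riemann relations, $\int_Xx\cdot\star y$ is a polarization of each $H^a(X)$, up to sign. Since $\star^2=1$, its inverse tensor in $H^a(X)\otimes H^a(X)$ is, up to sign, a K\"unneth component of $\star$. In particular it is algebraic.

Hence $V=H^{a_1}(X)\otimes\dots\otimes H^{a_n}(X)$ has a polarization whose inverse tensor $T$ is an algebraic class on $X^{2n}$. The subspace $RH^*(\Mb_{g,n})$ is spanned by algebraic classes, so $\Omega^X_{g,n,\beta}$ induces a morphism of Hodge structures, up to a Tate twist,
$$f\colon V\to H^*(\Mb_{g,n})/RH^*(\Mb_{g,n}).$$
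By \eqref{final} with $s=2$, we have $(f\otimes f)(T)=0$. Lemma~\ref{polar} gives $f=0$. This holds for all $a_1,\dots,a_n$, which proves part (2).
\end{proof}

\begin{thebibliography}{HHKQ}
\bibitem[ABPZ]{ABPZ} H. Arg\"uz, P. Bousseau, R. Pandharipande, D. Zvonkine, \emph{Gromov--Witten theory of complete intersections via nodal invariants}, J. Topol. 16 (2023).
\bibitem[Ba]{Ba} A. Bayer, \emph{Semisimple quantum cohomology and blowups}, Int. Math. Res. Not. (2004).
\bibitem[Be97]{Be97} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).
\bibitem[Be99]{Be99} K. Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. 8 (1999).
\bibitem[BS]{BS} Y. Bae, J. Schmitt, \emph{Chow rings of stacks of prestable curves I}, with an appendix joint with J. Skowera, Forum Math. Sigma 10 (2022).
\bibitem[FP]{FP} C. Faber, R. Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. 7 (2005).
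\bibitem[Ga]{Ga} A. Gathmann, \emph{Gromov--Witten invariants of blow-ups}, J. Algebraic Geom. 10 (2001).
\bibitem[Gi]{Gi} A. Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998.
\bibitem[GP99]{GP99} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem[GP03]{GP03} T. Graber, R. Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).
\bibitem[HHKQ]{HHKQ} W. He, J. Hu, H.-Z. Ke, X. Qi, \emph{Blow-up formulae of high genus Gromov--Witten invariants for threefolds}, Math. Z. 290 (2018).
\bibitem[Hu]{Hu} J. Hu, \emph{Gromov--Witten invariants of blow-ups along points and curves}, Math. Z. 233 (2000).
\bibitem[Ja]{Ja} F. Janda, \emph{Gromov--Witten theory of target curves and the tautological ring}, Michigan Math. J. 66 (2017).
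\bibitem[Kl]{Kl} S. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.
\bibitem[KLR]{KLR} B. Kim, H. Lho, H. Ruddat, \emph{The degeneration formula for stable log maps}, Manuscripta Math. 170 (2023); arXiv:1803.04210.
\bibitem[KM]{KM} M. Kontsevich, Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).
\bibitem[Li]{Li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem[LP]{LP} M. Levine, R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).
\bibitem[LY]{LY} S. Lee, S. Yun, \emph{Blow-up formulas of Gromov--Witten invariants and virtual cycles under positivity conditions}, arXiv:2609.14553.
\bibitem[Ma]{Ma} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).
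\bibitem[Ma2]{Ma2} C. Manolache, \emph{Virtual push-forwards}, Geom. Topol. 16 (2012).
\bibitem[MR]{MR} D. Maulik, D. Ranganathan, \emph{Gromov--Witten theory, degenerations, and the tautological ring}, arXiv:2510.04779.
\bibitem[Pa]{Pa} R. Pandharipande, \emph{A calculus for the moduli space of curves}, Proc. Sympos. Pure Math. 97.1 (2018).
\bibitem[PZ]{PZ} R. Pandharipande, D. Zvonkine, \emph{Cohomological field theories with non-tautological classes}, Ark. Mat. 57 (2019).
\bibitem[Te]{Te} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).
\end{thebibliography}

\end{document}
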